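\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{The three and a half asymptotic properties are distinct for every ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Causey asked whether, for every ordinal $\xi$, the ideal of $\xi$-$p$-asymptotically uniformly smoothable operators is strictly smaller than the ideal of operators with $\xi$-$q$-summable Szlenk index, where $1/p+1/q=1$. We prove that it is. The examples are reflexive spaces with unconditional bases and the least possible density. They come from a construction which reproduces the asymptotic behavior of a given basis at any ordinal $\xi\geqslant 1$. The same construction realizes every subsymmetric norm as a transfinite asymptotic envelope, and yields a strictly decreasing chain of length $\omega_1$ between the two ideals.
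\end{abstract}

\maketitle

\section{Introduction}

A separable Banach space has an equivalent asymptotically uniformly smooth norm exactly when its Szlenk index is at most $\omega$ \cite{KOS}. Godefroy, Kalton, and Lancien \cite{GKL} computed the supremum of the available power types from the growth of the $\ee$-Szlenk indices. This supremum need not be attained. For instance, Tsirelson's space has summable Szlenk index but no equivalent asymptotically uniformly flat norm. Thus an estimate which holds uniformly for weakly null trees of finite height may fail for trees of infinite height.

Causey \cite{C1,C2,C3} extended this theory to operators and to all ordinals $\xi$. In \cite{C4} he compared four ideals $\fT_{\xi,p}\subset \fA_{\xi,p}\subset \fN_{\xi,p}\subset \fP_{\xi,p}$, which are asymptotic versions of $p$-smoothability, type $p$, equal norm type $p$, and $r$-smoothability for all $r<p$. They lie between $\fD_\xi$ and $\fD_{\xi+1}$, where $\fD_\xi$ is the ideal of operators with Szlenk index at most $\omega^\xi$. His main theorem states that, apart from the identity $\fA_{\xi,\infty}=\fN_{\xi,\infty}$, they are distinct when $\xi$ has countable cofinality. His proof separates the last three for all $\xi$, and he asked whether $\fT_{\xi,p}\neq\fA_{\xi,p}$ for all $\xi$ \cite[Question 6.1]{C4}. Our main result answers this question and removes the hypothesis on the cofinality.

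\begin{theorem}\label{main} For every ordinal $\xi$ and every $1<p<\infty$,
$$\fD_\xi\subsetneq \fT_{\xi,\infty}\subsetneq \fA_{\xi,\infty}=\fN_{\xi,\infty}\subsetneq \fP_{\xi,\infty}\subsetneq \fT_{\xi,p}\subsetneq \fA_{\xi,p}\subsetneq \fN_{\xi,p}\subsetneq \fP_{\xi,p}\subsetneq \fD_{\xi+1}.$$
Each strict inclusion is witnessed by the identity of a Banach space which has a $1$-unconditional basis and density $\max\{\aleph_0,|\xi|\}$. Except for the first inclusion, the space can be taken to be reflexive. No space of smaller density witnesses any of these inclusions, and no reflexive space witnesses the first.
\end{theorem}

For $\xi\geqslant 1$, all of the examples come from one construction. Let $W$ be a Banach space with a normalized, $1$-unconditional basis $(w_k)_{k=1}^\infty$ satisfying the following conditions.
\begin{enumerate}[(W1)]
\item The basis is left dominant: $\|\sum a_iw_{l_i}\|\leqslant \|\sum a_iw_{k_i}\|$ whenever $(k_i)$, $(l_i)$ are strictly increasing and $k_i\leqslant l_i$ for all $i$.
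\item $\lambda_n/n\to 0$, where $\lambda_n=\sup\{\|v_1+\ldots+v_n\|: v_1,\ldots,v_n\in B_W\text{ successively supported}\}$.
\end{enumerate}
Below, $\|\cdot\|_{\xi,X}$ is the asymptotic envelope from \cite{C4}, which determines membership in $\fA_{\xi,p}$, $\fN_{\xi,p}$, and $\fP_{\xi,p}$. When $p=\infty$, the $\ell_p$ basis means the $c_0$ basis.

\begin{theorem}\label{transfer} For each such $W$ and each ordinal $\xi\geqslant 1$, there is a Banach space $X=X_\xi(W)$ with a $1$-unconditional basis of cardinality $\max\{\aleph_0,|\xi|\}$ such that $I_X\in \fD_{\xi+1}\setminus \fD_\xi$ and the following hold.
\begin{enumerate}[(i)]
\item $\|\sum_{i=1}^n a_ie_i\|_{\xi,X}=\inf_{k_1<\ldots<k_n}\|\sum_{i=1}^n a_iw_{k_i}\|$ for all scalars $a_1,\ldots,a_n$.
\item For $1<p\leqslant\infty$, $I_X\in \fT_{\xi,p}$ if and only if some subsequence of $(w_k)$ is dominated by the $\ell_p$ basis.
\item Every operator into $X$ which is not in $\fD_\xi$ belongs to exactly those of the ideals $\fT_{\xi,p}$, $\fA_{\xi,p}$, $\fN_{\xi,p}$, $\fP_{\xi,p}$ which contain $I_X$.
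\item If $W$ is reflexive, so is $X$.
\end{enumerate}
\end{theorem}

By (iii), every closed subspace of one of our examples with Szlenk index greater than $\omega^\xi$ is again an example. We can also determine all possible envelopes up to equivalence. An envelope is always $1$-unconditional and $1$-spreading, and for $\xi\geqslant 1$ there is no other restriction. This fails for $\xi=0$, where power type estimates are automatic.

\begin{theorem}\label{realize} Let $\xi\geqslant 1$, and let $\|\cdot\|_E$ be a norm on $c_{00}$ for which the canonical basis is normalized, $1$-unconditional, and $1$-spreading. Then there is a Banach space $X$ with $\|\cdot\|_E\leqslant \|\cdot\|_{\xi,X}\leqslant 2\|\cdot\|_E$.
\end{theorem}

Finally, we measure the gap between $\fT_{\xi,p}$ and $\fA_{\xi,p}$. The ideal $\fA^\alpha_{\xi,p}$, defined in Section \ref{between}, requires upper $\ell_p$ estimates only on the sets in the Schreier family $\cS_\alpha$. Wallis \cite{W} studied analogous ideals for weakly null sequences and proved an intersection theorem for them.

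\begin{theorem}\label{chain} Let $\xi\geqslant 1$ and $1<p\leqslant \infty$.
\begin{enumerate}[(i)]
\item For $1\leqslant \alpha<\beta<\omega_1$, we have $\fT_{\xi,p}\subsetneq \fA^\beta_{\xi,p}\subsetneq \fA^\alpha_{\xi,p}\subset \fA_{\xi,p}$, and reflexive spaces witness the strict inclusions.
\item If $\xi$ is countable, then $\fT_{\xi,p}=\bigcap_{\alpha<\omega_1}\fA^\alpha_{\xi,p}$.
\item If $\xi$ has cofinality $\omega_1$, then $\fT_{\xi,p}\subsetneq\bigcap_{\alpha<\omega_1}\fA^\alpha_{\xi,p}$.
\end{enumerate}
\end{theorem}

For a limit ordinal $\xi$, Causey separates $\fT_{\xi,p}$ from $\fA_{\xi,p}$ by a Tsirelson sum taken along a sequence increasing to $\xi$. The direct uncountable analogues of Tsirelson's space contain classical sequence spaces \cite[Section 8]{LoT}, so they do not provide a substitute. We instead attach a coordinate of $W$ to each chain in a tree of order $\omega^\xi$, according to the height which the chain reaches. The nodes of bounded height span a copy of a Hilbert space, and averages of order $\xi\geqslant 1$ do not see this space. The coordinates are therefore forced to infinity, whatever the cofinality of $\xi$. The form of the norm is borrowed from the Baernstein spaces \cite{Ba,C0} and the spaces $Z^V$ of \cite{OSZ}. Compact families of chains in trees were used for a different purpose in \cite{BLT}.

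\section{Definitions}

Scalars are real or complex, and $q$ always denotes the exponent conjugate to $p\in(1,\infty]$. A sequence $(x_i)$ is $C$-\emph{dominated} by $(y_i)$ if $\|\sum a_ix_i\|\leqslant C\|\sum a_iy_i\|$ for all finitely supported $(a_i)$. Numbered citations refer to the arXiv versions.

\subsection{Trees}

We use the trees $\Gamma_{\xi,n}$ and the weights $\mathbb{P}_{\xi,n}$ of \cite{C2,C4}. The nodes of $\Gamma_{\xi,n}$ are strictly decreasing sequences in $[0,\omega^\xi n)$, ordered by extension. For a directed set $D$, the tree $\Gamma_{\xi,n}.D$ consists of all $(\zeta_i,u_i)_{i=1}^m$ with $(\zeta_i)_{i=1}^m\in\Gamma_{\xi,n}$ and $u_i\in D$. Weights do not depend on the $u_i$. Up to translations of the ordinals, the trees, the weights, and the \emph{cofinal} sets of maximal nodes of $\Gamma_{\xi,n}.D$ are given by the following recursion.
\begin{enumerate}[(a)]
\item $\Gamma_{0,1}$ has one node, of weight $1$. Cofinal means cofinal in $D$.
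\item $\Gamma_{\xi,n+1}$ is a copy of $\Gamma_{\xi,1}$ with a copy of $\Gamma_{\xi,n}$ above each maximal node. A set is cofinal if the maximal nodes of the first level above which its trace is cofinal form a cofinal set.
\item $\Gamma_{\xi+1,1}$ is the totally incomparable union of the trees $\Gamma_{\xi,n}$, $n\in\nn$, with the weights of the $n$th piece divided by $n$. For a limit ordinal $\xi$, $\Gamma_{\xi,1}$ is the totally incomparable union of copies of $\Gamma_{\zeta+1,1}$, $\zeta<\xi$. In both cases, a set is cofinal if its trace is cofinal in an unbounded set of pieces.
\end{enumerate}
A set of maximal nodes is \emph{eventual} if its complement is not cofinal. The eventual sets form a proper filter \cite[Lemma 3.1]{C2}, and each of them meets every cofinal set.

A collection $(x_t)_{t\in\Gamma_{\xi,n}.D}$ in a Banach space $X$ is \emph{weakly null} if each net $(x_{t\smallfrown(\zeta,u)})_{u\in D}$ is weakly null. We write $D_X$ for the weak neighborhoods of $0$ in $X$, directed by reverse inclusion. Let $M$ be the set of maximal nodes of $\Gamma_{\xi,1}.D$, so that $M^n$ is identified with the set of maximal nodes of $\Gamma_{\xi,n}.D$. Given a collection indexed by $\Gamma_{\xi,1}.D$ and $t\in M$, its \emph{average} at $t$ is the convex combination
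$$z^t=\sum_{s\leqslant t}\mathbb{P}_{\xi,1}(s)x_s.$$

A $\xi$-\emph{tree in $B_X$ over $D$} assigns to each finite, possibly empty, sequence $\tau$ in $M$ a weakly null collection in $B_X$ indexed by $\Gamma_{\xi,1}.D$. In the notation of \cite{C4}, this is a weakly null collection indexed by $\Gamma_{\xi,\infty}.D$. For $\tau=(t_1,\ldots,t_n)$, we let $z_i=z_i^\tau$ be the average at $t_i$ of the collection assigned to $(t_1,\ldots,t_{i-1})$. Unless it is specified, $D$ is arbitrary.

A set $J$ of finite sequences in $M$ is \emph{inevitable} if it contains $\varnothing$, is closed under initial segments, and $\{t:\tau\smallfrown t\in J\}$ is eventual for every $\tau\in J$. A property of $(z_1,\ldots,z_n)$ holds \emph{inevitably} if it holds at every node of some inevitable set. Finite intersections of inevitable sets are inevitable, and every inevitable set has an infinite branch.

\subsection{Moduli and ideals}

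For an operator $A:X\to Y$, put
$$\Bigl\|\sum_{i=1}^n a_ie_i\Bigr\|_{\xi,A}=\sup\ \inf_{\tau\in M^n}\Bigl\|A\sum_{i=1}^n a_iz_i^\tau\Bigr\|,\qquad \theta_{\xi,n}(A)=\Bigl\|\frac1n\sum_{i=1}^n e_i\Bigr\|_{\xi,A},$$
where the supremum is over all $\xi$-trees in $B_X$. Trees over $D_X$ give the same supremum \cite[Remark 4.2]{C3}. One may insert levels of zeros into a tree, or delete a level by fixing one of its maximal nodes, so $\|\cdot\|_{\xi,A}$ is $1$-spreading. We write $\|\cdot\|_{\xi,X}$ when $A=I_X$. A continuous seminorm $\nu$ on $X$ is identified with the canonical operator from $X$ into the completion of $(X/\ker\nu,\nu)$. This defines $\theta_{\xi,n}(\nu)$.

Let $\varrho_\xi(\sigma;A)$ be the supremum of $\inf_{t\in M}\|y+\sigma Az^t\|-1$ over $y\in B_Y$ and weakly null collections in $B_X$. Then $A\in\fT_{\xi,p}$ if, after an equivalent renorming of $Y$, we have $\sup_{\sigma>0}\varrho_\xi(\sigma;A)/\sigma^p<\infty$, or $\varrho_\xi(\sigma;A)=0$ for some $\sigma>0$ when $p=\infty$. Further,
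$$A\in\fA_{\xi,p}\iff \sup_{a\in c_{00},\,\|a\|_p\leqslant 1}\|a\|_{\xi,A}<\infty,\qquad A\in\fN_{\xi,p}\iff \sup_n n^{-1/p}\Bigl\|\sum_{i=1}^n e_i\Bigr\|_{\xi,A}<\infty.$$
The first condition is equivalent to $\xi$-$q$-summability of the Szlenk index \cite{C3}. The class $\fP_{\xi,p}$ consists of the operators of $\xi$-Szlenk power type at most $q$; we use only its description in (i) below.

For a weak$^*$-compact set $K\subset X^*$, $s_\ee(K)$ is obtained from $K$ by removing all relatively weak$^*$-open subsets of diameter at most $\ee$. Its transfinite iterates are $s^\eta_\ee(K)$, and $Sz(K)=\sup_{\ee>0}\min\{\eta:s_\ee^\eta(K)=\varnothing\}$. Then $A\in\fD_\xi$ means that $Sz(A^*B_{Y^*})\leqslant\omega^\xi$. Recall that Hilbert spaces have Szlenk index at most $\omega$.

We rely on the following results of Causey.

\begin{theorem}\label{known} Let $A:X\to Y$ be an operator.
\begin{enumerate}[(i)]
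\item \cite[Section 3]{C4} The classes above are operator ideals, $\fA_{\xi,\infty}=\fN_{\xi,\infty}$, and
$$\fD_\xi\subset\fT_{\xi,p}\subset\fA_{\xi,p}\subset\fN_{\xi,p}\subset\fP_{\xi,p}=\bigcap_{1<r<p}\fT_{\xi,r}\subset\fD_{\xi+1}.$$
\item \cite[Theorem 4.3]{C3}, \cite[Remark 2.1, Proposition 2.2]{C4} The function $\|\cdot\|_{\xi,A}$ is a $1$-unconditional seminorm. If $C>\|\sum_{i=1}^n a_ie_i\|_{\xi,A}$, then for every $\xi$-tree in $B_X$, the set $\{\tau\in M^n:\|A\sum_{i=1}^n a_iz_i^\tau\|\leqslant C\}$ is eventual.
\item \cite[Theorem 4.3]{C3} We have $\theta_{\xi,1}(A)=0$ if and only if $A\in\fD_\xi$. If $K\subset X^*$ is weak$^*$-compact and balanced with $Sz(K)\leqslant\omega^\xi$, then $\theta_{\xi,1}(\sup_{f\in K}|f(\cdot)|)=0$.
\item \cite[Theorem 2.4]{C4} If $\zeta<\xi$ and $n\in\nn$, then $\theta_{\xi,1}(A)\leqslant\theta_{\zeta,n}(A)$.
\item \cite[Theorem 1.1]{C2}, \cite[Remark 3.1]{C4} We have $A\in\fT_{\xi,p}$ if and only if there is $C$ such that, for every $\xi$-tree in $B_X$ over $D_X$, $(Az_i)_{i=1}^n$ is inevitably $C$-dominated by the $\ell_p$ basis.
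\end{enumerate}
\end{theorem}

By (ii), $\theta_{\xi,1}$ is subadditive on seminorms. Also $\theta_{\xi,1}(\nu\circ A)\leqslant\|A\|\theta_{\xi,1}(\nu)$, since operators preserve weakly null collections.

\section{The spaces $X_\xi(W)$}

Fix $\xi\geqslant 1$ and a space $W$ satisfying (W1) and (W2). Let $\Delta$ be the set of non-empty finite sequences
$$u=(\zeta_i,n_i)_{i=1}^m,\qquad \omega^\xi>\zeta_1>\ldots>\zeta_m,\quad n_i\in\nn=\{1,2,\ldots\},$$
ordered by extension. Then $|\Delta|=\max\{\aleph_0,|\xi|\}$. We call $\zeta_1$ and $\zeta_m$ the \emph{first} and \emph{last ordinal} of $u$. The \emph{height} of $u$ is
$$d(u)=\sum_{i=1}^m n_i\ \text{ if }\xi>1,\qquad d(u)=\sum_{i=1}^m(\zeta_i+n_i)\ \text{ if }\xi=1.$$
The function $d:\Delta\to\nn$ is strictly increasing, and it is finite-to-one when $\xi=1$. For $E\subset\Delta$, $Ex$ denotes the restriction of $x$ to $E$, and $P_N$ is the restriction to $\{d\leqslant N\}$.

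A \emph{chain} is a non-empty, totally ordered subset $S$ of $\Delta$. Every chain is finite, and all of its nodes have the same first ordinal. Put $k(S)=\max d(S)$. A sequence of chains $(S_j)$ is \emph{admissible} if $k(S_j)<\min d(S_{j+1})$ for all $j$. For $x\in c_{00}(\Delta)$, define
$$[x]=\sup\Bigl\{\Bigl\|\sum_j\|S_jx\|_1w_{k(S_j)}\Bigr\|_W:(S_j)\text{ finite and admissible}\Bigr\},\qquad \|x\|=\max\{[x],\|x\|_2\}.$$
Let $X=X_\xi(W)$ be the completion. The unit vectors $(e_u)_{u\in\Delta}$ form a normalized, $1$-unconditional basis. The nodes in an admissible family have distinct heights, so for every chain $S$ and every $N\in\nn$,
\begin{equation}\label{basic}\|Sx\|_1\leqslant\|x\|,\qquad \|P_Nx\|\leqslant N\|x\|_2.\end{equation}
We will use repeatedly that, for each $N$, at most one member of an admissible family meets both $\{d\leqslant N\}$ and $\{d>N\}$.

A \emph{weighted family} is a finite admissible family $(S_j)$ together with numbers $c_j\geqslant 0$ such that $\|\sum_j c_jw^*_{k(S_j)}\|\leqslant 1$. Then $c_j\leqslant 1$, and $[x]$ is the supremum of $\sum_jc_j\|S_jx\|_1$ over all weighted families. For $\gamma\geqslant 0$, let $\nu_\gamma(x)$ be the same supremum over those weighted families with $c_j\leqslant\gamma$ for all $j$.

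If $c\in B_{W^*}$ and $c^1,\ldots,c^n$ are its restrictions to successive finite sets, then $\sum_i\|c^i\|\leqslant\lambda_n$ by duality. Given $\gamma>0$, use (W2) to choose $n(\gamma)$ with $\lambda_{n(\gamma)}<\gamma n(\gamma)$. Fewer than $n(\gamma)$ coefficients of a weighted family can exceed $\gamma$, whence
\begin{equation}\label{split}\|x\|\leqslant\|x\|_2+\nu_\gamma(x)+n(\gamma)\sup_S\|Sx\|_1,\end{equation}
where $S$ ranges over all chains.

\begin{lemma}\label{small} \begin{enumerate}[(i)]
\item $\theta_{\xi,1}(\|\cdot\|_2)=0$.
\item For $\beta<\omega^\xi$, let $\rho_\beta(x)$ be the supremum of $\|Sx\|_1$ over the chains with first ordinal at most $\beta$. Then $\theta_{\xi,1}(\rho_\beta)=0$.
\item $\theta_{\xi,1}(\nu_\gamma)\leqslant\gamma$ for every $\gamma>0$.
\end{enumerate}
\end{lemma}

\begin{proof} $(i)$ The inclusion $X\to\ell_2(\Delta)$ belongs to $\fD_1\subset\fD_\xi$.

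$(ii)$ Let $K$ consist of $0$ and all $f:\Delta\to\{|z|\leqslant 1\}$ whose support is a chain with first ordinal at most $\beta$. This is a pointwise closed, hence weak$^*$-compact, subset of $B_{X^*}$, and $\rho_\beta=\sup_{f\in K}|f(\cdot)|$. Let $K_\eta$ be the set of $f\in K$ such that every node in $\supp f$ has last ordinal at least $\eta$.

Suppose that $f\in K_\eta\setminus K_{\eta+1}$, and take $u\in\supp f$ with last ordinal $\eta$. Every $g\in K_\eta$ with $g(u)\neq0$ is supported on the finitely many initial segments of $u$. Thus $f$ has relatively weak$^*$-open neighborhoods in $K_\eta$ of arbitrarily small diameter, and $s_\ee(K_\eta)\subset K_{\eta+1}$. By induction, $s^\eta_\ee(K)\subset K_\eta$. Since $K_{\beta+1}=\{0\}$, we get $Sz(K)\leqslant\beta+2<\omega^\xi$. Now apply Theorem \ref{known}(iii).

$(iii)$ Let $\zeta=0$ if $\xi=1$ and $\zeta=1$ otherwise. Each $P_N$ lies in $\fD_\zeta$: it has finite rank if $\xi=1$, and it factors through $\ell_2(\Delta)$ by (\ref{basic}). Fix $n\in\nn$, $\ee>0$, and a $\zeta$-tree in $B_X$. Choosing one level at a time, we find a node $(t_1,\ldots,t_n)$ and integers $0=N_0<\ldots<N_n$ such that
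$$\|P_{N_{i-1}}z_i\|<\ee,\qquad \|z_i-P_{N_i}z_i\|<\ee.$$
Put $y_i=(P_{N_i}-P_{N_{i-1}})z_i\in B_X$.

Consider a weighted family with all $c_j\leqslant\gamma$. Let $c^i$ be the restriction of $\sum_jc_jw^*_{k(S_j)}$ to $(N_{i-1},N_i]$. Chains with $k(S_j)\leqslant N_{i-1}$ miss $\supp y_i$, and at most one chain with $k(S_j)>N_i$ meets it. Hence
$$\sum_jc_j\|S_jy_i\|_1\leqslant\|c^i\|+\gamma.$$
Summing over $i$ gives $\nu_\gamma(n^{-1}\sum_i z_i)\leqslant\gamma+\lambda_n/n+2\ee$. By Theorem \ref{known}(iv),
$$\theta_{\xi,1}(\nu_\gamma)\leqslant\theta_{\zeta,n}(\nu_\gamma)\leqslant\gamma+\lambda_n/n.$$
Let $n\to\infty$.
\end{proof}

\begin{proposition}\label{upper} Fix $m_1<m_2<\ldots$ and $\ee>0$. For every $\xi$-tree in $B_X$, $(z_i)_{i=1}^n$ is inevitably $(1+\ee)$-dominated by $(w_{m_i})_{i=1}^n$.
\end{proposition}

\begin{proof} Fix $\ee_i>0$ with $4\sum_i\ee_i\leqslant\ee$. We define an inevitable set $J$ recursively, attaching a finitely supported vector $y_i$ to each node of length $i$. Let $\tau\in J$ have length $i-1$, and put $G_i=\bigcup_{l<i}\supp y_l$. Choose $N_i\geqslant m_i$ bounding the heights in $G_i$, and $\beta_i<\omega^\xi$ bounding the first ordinals in $G_i$. Put $\tau\smallfrown t$ into $J$ if its last average $z_i$ satisfies
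\begin{equation}\label{conditions}N_i\|z_i\|_2\leqslant\ee_i,\qquad \rho_{\beta_i}(z_i)\leqslant\ee_i,\qquad \nu_\gamma(z_i)\leqslant\gamma+\ee_i\quad(0\leqslant\gamma\leqslant1).\end{equation}
Since $\nu_\gamma$ increases with $\gamma$, the last condition follows from $\nu_\gamma(z_i)\leqslant\gamma+\ee_i/2$ for finitely many positive multiples $\gamma$ of $\ee_i/2$. So Lemma \ref{small} and Theorem \ref{known}(ii) show that these $t$ form an eventual set. Using (\ref{basic}), let $y_i$ be a restriction of $z_i$ to a finite subset of $\{d>N_i\}$ with $\|z_i-y_i\|\leqslant2\ee_i$. Then $y_i$ also satisfies (\ref{conditions}).

Now fix a node of $J$ of length $n$ and a weighted family. Let $E_i$ be the set of $j$ such that $S_j$ meets $\supp y_i$ but not $G_i$, and let $L=\{i\leqslant n:E_i\neq\varnothing\}$. For $i\in L$, choose $j_i\in E_i$ maximizing $c_j$, and put $\gamma_i=c_{j_i}$ and $k_i=k(S_{j_i})$. For $i\notin L$, put $\gamma_i=0$. At most one chain in the family meets both $\supp y_i$ and $G_i$, and its first ordinal is at most $\beta_i$. Therefore
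\begin{equation}\label{key}\sum_jc_j\|S_jy_i\|_1\leqslant\nu_{\gamma_i}(y_i)+\rho_{\beta_i}(y_i)\leqslant\gamma_i+2\ee_i.\end{equation}

The sets $E_i$ are disjoint, and the supports of the $y_i$ have successive heights. Admissibility thus implies that $(j_i)_{i\in L}$ and $(k_i)_{i\in L}$ are strictly increasing. Moreover, $k_i>N_i\geqslant m_i$. For any scalars $a_1,\ldots,a_n$, (W1) gives
$$\sum_{i=1}^n|a_i|\gamma_i\leqslant\Bigl\|\sum_{i\in L}|a_i|w_{k_i}\Bigr\|\leqslant\Bigl\|\sum_{i=1}^na_iw_{m_i}\Bigr\|.$$
Together with (\ref{key}), this yields $[\sum a_iz_i]\leqslant\|\sum a_iw_{m_i}\|+4\sum\ee_i|a_i|$. Also $\|\sum a_iz_i\|_2\leqslant\sum\ee_i|a_i|$. Since $\max_i|a_i|\leqslant\|\sum a_iw_{m_i}\|$, the proof is complete.
\end{proof}

\begin{proposition}\label{lower} Let $A:Z\to X$ be an operator, and assume that $A=I_X$ or $A\notin\fD_\xi$. There are $\delta>0$ and a $\xi$-tree in $B_Z$ over $D_Z$ with the following property. Each $\tau\in M^n$ determines integers $k_1<\ldots<k_n$, with $k_i$ depending only on the first $i$ terms of $\tau$, such that for all scalars $a_1,\ldots,a_n$,
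$$\max_{\pm}\Bigl\|A\sum_{i=1}^n\pm a_iz_i^\tau\Bigr\|\geqslant\delta\Bigl\|\sum_{i=1}^na_iw_{k_i}\Bigr\|.$$
If $A=I_X$, we can take $\delta=1$, and each $z_i$ is a convex combination of the basis vectors on a chain $S_i$, where $(S_i)$ is admissible.
\end{proposition}

\begin{proof} We first find $\delta>0$ such that for every $N$, there is a weakly null collection in $B_Z$ over $D_Z$ satisfying
\begin{equation}\label{far}\text{for every }t\in M\text{ there is a chain }S\subset\{d>N\}\text{ with }\|SAz^t\|_1\geqslant\delta.\end{equation}

Suppose that $A=I_X$. For fixed $u\in\Delta\cup\{\varnothing\}$ and $\zeta$ with $u\smallfrown(\zeta,1)\in\Delta$, the nodes $u\smallfrown(\zeta,n)$, $n\in\nn$, are pairwise incomparable. A sum of $m$ of the corresponding basis vectors has norm at most $\max\{\lambda_m,\sqrt m\}=o(m)$, so these vectors form a weakly null sequence. Define $\phi:\Gamma_{\xi,1}.D_X\to\Delta$ recursively, starting from $\phi(\varnothing)=\varnothing$, by
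$$\phi(t\smallfrown(\zeta,U))=\phi(t)\smallfrown(\zeta,n),$$
where $n>N$ is so large that the basis vector at this node lies in $U$. Then $(e_{\phi(t)})$ is weakly null, and each of its averages is a convex combination of basis vectors on a chain in $\{d>N\}$. This gives (\ref{far}) with $\delta=1$.

Suppose that $A\notin\fD_\xi$. Choose $\gamma>0$ with $\gamma\|A\|<\theta_{\xi,1}(A)$. Let $\mu_N(x)$ be the supremum of $\|Sx\|_1$ over chains $S\subset\{d>N\}$. Every chain $S$ satisfies $\|Sx\|_1\leqslant\mu_N(x)+N\|x\|_2$. By (\ref{split}), Lemma \ref{small}, and subadditivity,
$$\theta_{\xi,1}(A)\leqslant\gamma\|A\|+n(\gamma)\theta_{\xi,1}(\mu_N\circ A).$$
Hence (\ref{far}) holds for any $0<\delta<(\theta_{\xi,1}(A)-\gamma\|A\|)/n(\gamma)$.

Now build the $\xi$-tree by using (\ref{far}) at each node, with $N=1$ at the root and with $N=k(S)$ thereafter, where $S$ is the chain chosen at the previous level. Each $\tau\in M^n$ then gives admissible chains $S_1,\ldots,S_n$ with $\|S_iAz_i\|_1\geqslant\delta$. Put $k_i=k(S_i)$.

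Given $(a_i)$, choose $c_i\geqslant0$ with $\|\sum c_iw^*_{k_i}\|\leqslant1$ and $\sum c_i|a_i|=\|\sum a_iw_{k_i}\|$. Choose functionals $g_i$ supported on $S_i$ with $\|g_i\|_\infty\leqslant1$ and $g_i(a_iAz_i)\geqslant\delta|a_i|$. For all signs $\epsilon_i$, we have $\sum\epsilon_ic_ig_i\in B_{X^*}$. The mean over all signs of $(\sum_i\epsilon_ic_ig_i)(A\sum_l\epsilon_la_lz_l)$ is $\sum_ic_ig_i(a_iAz_i)\geqslant\delta\|\sum a_iw_{k_i}\|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}] Write $\|a\|_{\mathrm{sp}}=\inf_{k_1<\ldots<k_n}\|\sum_{i=1}^na_iw_{k_i}\|$.

$(i)$ Proposition \ref{upper} gives $\|a\|_{\xi,X}\leqslant\|a\|_{\mathrm{sp}}$. Take $A$, $\delta$, and the tree from Proposition \ref{lower}, and let $C>\|a\|_{\xi,A}$. Intersecting $2^n$ eventual sets from Theorem \ref{known}(ii), we find $\tau\in M^n$ with $\max_\pm\|A\sum\pm a_iz_i^\tau\|\leqslant C$. Thus
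\begin{equation}\label{below}\|a\|_{\xi,A}\geqslant\delta\|a\|_{\mathrm{sp}}.\end{equation}
For $A=I_X$ this proves $(i)$. In particular, $\theta_{\xi,1}(I_X)=1$ and $\theta_{\xi+1,1}(I_X)\leqslant\theta_{\xi,n}(I_X)\leqslant\lambda_n/n\to0$. So $I_X\in\fD_{\xi+1}\setminus\fD_\xi$.

$(ii)$ If $(w_{m_i})$ is dominated by the $\ell_p$ basis, then $I_X\in\fT_{\xi,p}$ by Proposition \ref{upper} and Theorem \ref{known}(v). Conversely, suppose that some operator $A$ into $X$ lies in $\fT_{\xi,p}\setminus\fD_\xi$. The tree of Proposition \ref{lower} then has an infinite branch along which $(Az_i)$ is dominated by the $\ell_p$ basis. The corresponding subsequence $(w_{k_i})$ is dominated by the $\ell_p$ basis as well.

$(iii)$ An ideal containing $I_X$ contains every operator into $X$. Conversely, let $A\notin\fD_\xi$. If $A\in\fT_{\xi,p}$, the proof of $(ii)$ shows that $I_X\in\fT_{\xi,p}$. This also settles $\fP_{\xi,p}$, which is an intersection of such ideals. For $\fA_{\xi,p}$ and $\fN_{\xi,p}$, use $(i)$ and (\ref{below}).

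$(iv)$ Suppose that $X$ is not reflexive. Then neither is the closed span of some countable part of its basis. As its Szlenk index is an ordinal, $X$ contains no copy of $\ell_1$. By James's theorem \cite[Section 1.c]{LT}, this part of the basis is not boundedly complete. So there are vectors $x_i$ with finite, disjoint supports such that $\|x_i\|\geqslant1$ and $C:=\sup_n\|\sum_{i\leqslant n}x_i\|<\infty$.

Since $\sum_i\|x_i\|_2^2\leqslant C^2$, we have $\|x_i\|_2\to0$, and hence $\|P_Nx_i\|\to0$ for every $N$. After passing to a subsequence, we obtain restrictions $y_i$ of $x_i$ whose supports have successive heights and for which $[y_i]>1/2$. Intersecting a chain with $\supp y_i$ can only lower $k(S)$. By (W1), we may therefore witness $[y_i]>1/2$ by an admissible family inside $\supp y_i$. Let $v_i\in W$ be the corresponding vector. These families concatenate to admissible families, so $(v_i)$ is a block sequence with $\|v_i\|>1/2$ and $\|\sum_{i\leqslant n}v_i\|\leqslant C$ for all $n$. Hence $W$ is not reflexive.
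\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}] Let $W_m$ be the completion of $c_{00}$ under $\max_{|F|\leqslant m}\|Fa\|_E$. Its basis is $1$-spreading and $\lambda_n\leqslant m$, so (W1) and (W2) hold. Let $X$ be the $c_0$ sum of the spaces $X_\xi(W_m)$, with coordinate projections $Q_m$. By Theorem \ref{transfer}(i), $\|a\|_{\xi,X}\geqslant\sup_m\|a\|_{W_m}=\|a\|_E$.

Fix $a=(a_i)_{i=1}^n$, $\ee>0$, and a $\xi$-tree in $B_X$. We choose $t_1,\ldots,t_n$ and $0=m_0<\ldots<m_n$ in turn. Once $t_i$ is chosen, take $m_i$ such that $\|Q_mz_i\|<\ee$ for all $m>m_i$. For each $m\in(m_{i-1},m_i]$, apply Proposition \ref{upper} to the image under $Q_m$ of the tree above $(t_1,\ldots,t_i)$. Require all later choices to stay in the resulting inevitable set. Only finitely many eventual conditions are imposed at each step, so this is possible. For $m_{i-1}<m\leqslant m_i$, we obtain
$$\Bigl\|Q_m\sum_{l=1}^na_lz_l\Bigr\|\leqslant n\ee\|a\|_\infty+|a_i|+(1+\ee)\|a\|_E.$$
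For $m>m_n$, the first term alone is a bound. Hence $\|a\|_{\xi,X}\leqslant2\|a\|_E$.
\end{proof}

\section{Distinctness of the classes}

Let $\cS_\alpha$, $\alpha<\omega_1$, be the Schreier families, defined as in \cite{CN}. They are compact, hereditary, and spreading, and the Cantor--Bendixson index of $\cS_\alpha$ is $\omega^\alpha+1$. For $\alpha\geqslant1$, $\cS_\alpha$ contains $\cS_1=\{F:|F|\leqslant\min F\}$. For $\alpha<\beta$, there is $m(\alpha,\beta)\in\nn$ such that every $F\in\cS_\alpha$ with $\min F\geqslant m(\alpha,\beta)$ belongs to $\cS_\beta$.

For $1\leqslant\alpha<\omega_1$ and $1\leqslant q<\infty$, let $B_{\alpha,q}$ be the completion of $c_{00}$ under the norm
$$\|c\|=\sup\Bigl\{\Bigl(\sum_j\|F_jc\|_q^{2q}\Bigr)^{1/2q}:F_1<F_2<\ldots,\ F_j\in\cS_\alpha\Bigr\},$$
and denote its basis by $(b_k)$. Thus $B_{\alpha,1}$ is a Baernstein space and $B_{\alpha,q}$ is its $q$-convexification. The space $B_{\alpha,1}$ is reflexive \cite[Lemma 3.2]{C0}. By \cite[Lemma 4.1(i)]{CN}, for each $0<\ee\leqslant1$ the family
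\begin{equation}\label{family}\{F\subset\nn\text{ finite}:\|x\|_{B_{\alpha,1}}\geqslant\ee\text{ for all }x\in\operatorname{co}(b_k:k\in F)\}\end{equation}
has Cantor--Bendixson index less than $\omega^{\alpha+1}$. Let $W_{\alpha,p}=B_{\alpha,q}^*$, with basis $w_k=b_k^*$.

\begin{lemma}\label{baernstein} The space $W_{\alpha,p}$ is reflexive and satisfies \emph{(W1)} and \emph{(W2)}. For $F\in\cS_\alpha$, $(w_k)_{k\in F}$ is isometrically equivalent to the $\ell_p^{|F|}$ basis. There are no $C$ and $k_1<k_2<\ldots$ such that $(w_{k_i})_{i\in F}$ is $C$-dominated by the $\ell_p$ basis for every $F\in\cS_{\alpha+1}$.
\end{lemma}

\begin{proof} Since $\cS_\alpha$ is hereditary, $(b_k)$ satisfies a lower $\ell_{2q}$ block estimate with constant $1$. It also satisfies an upper $\ell_q$ estimate, so $B_{\alpha,q}$ is reflexive for $q>1$ too. By duality, $\lambda_n\leqslant n^{1-1/2q}$. Since $\cS_\alpha$ is spreading, moving coordinates to the right does not decrease the norm of $B_{\alpha,q}$, and (W1) follows by duality. On vectors supported in a set $F\in\cS_\alpha$, the norm of $B_{\alpha,q}$ is the $\ell_q$ norm. This gives the second assertion.

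Suppose that $C\geqslant 1$ and $(k_i)$ are as in the last assertion. By duality, $\|c\|_q\leqslant C\|\sum_{i\in F}c_ib_{k_i}\|$ for every $c$ supported on $F\in\cS_{\alpha+1}$. Apply this to the $q$th roots of convex coefficients. It follows that $\{k_i:i\in F\}$ belongs to (\ref{family}) with $\ee=C^{-q}$. So this family contains a homeomorphic copy of $\cS_{\alpha+1}$, contradicting the bound on its index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] The inclusions and the equality are in Theorem \ref{known}(i). For $\xi=0$, the witnesses are $c_0$, the spaces $\ell_r$, and the reflexive Tsirelson, Tirilman, and Schlumprecht type spaces $T_q^*$, $\mathrm{Ti}_q^*$, $S_q^*$ of \cite[Section 6]{C4}. Assume that $\xi\geqslant1$. We apply Theorem \ref{transfer} to four kinds of spaces $W$, all reflexive except $c_0$.

(a) Taking $W=c_0$ gives $I_X\in\fT_{\xi,\infty}\setminus\fD_\xi$. Taking $W=\ell_r$, $1<r<\infty$, gives $I_X\in\fT_{\xi,r}$ and $I_X\notin\fT_{\xi,s}$ for all $s>r$. With $r=p$ this separates $\fP_{\xi,\infty}$ from $\fT_{\xi,p}$. With $r<p$ it separates $\fP_{\xi,p}$ from $\fD_{\xi+1}$.

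(b) Let $1<p\leqslant\infty$ and $W=W_{1,p}$. By Lemma \ref{baernstein}, $\|\cdot\|_{\xi,X}=\|\cdot\|_p$, while no subsequence of $(w_k)$ is dominated by the $\ell_p$ basis. Therefore $I_X\in\fA_{\xi,p}\setminus\fT_{\xi,p}$.

For the other two cases, fix $1<s<p$ and put $\kappa=1-s/p$. Let $W$ be the Lorentz space with norm $(\sum_kv_k(a_k^*)^s)^{1/s}$. Here $(a_k^*)$ is the non-increasing rearrangement of $(|a_k|)$, and $1=v_1\geqslant v_2\geqslant\ldots$ is null and not summable. This space is reflexive and $1$-symmetric, with $\lambda_n\leqslant n^{1/s}$ \cite[Section 4.e]{LT}. Consequently $\|\cdot\|_{\xi,X}=\|\cdot\|_W$.

(c) Let $p<\infty$ and $v_k=k^{-\kappa}$. Then $\|\sum_{k\leqslant n}w_k\|=O(n^{1/p})$. On the other hand, $a=(k^{-1/p})_{k\leqslant n}$ satisfies $\|a\|_W^s=\|a\|_p^p=\sum_{k\leqslant n}1/k$, so $\|a\|_W/\|a\|_p\to\infty$. Thus $I_X\in\fN_{\xi,p}\setminus\fA_{\xi,p}$.

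(d) Let $1<p\leqslant\infty$ and $v_k=k^{-\kappa}(1+\kappa\log k)$, which is non-increasing. Then
$$n^{s/p}(1+\kappa\log n)\leqslant\Bigl\|\sum_{k\leqslant n}w_k\Bigr\|^s\leqslant n^{s/p}(1+\log n)^2.$$
So $I_X\notin\fN_{\xi,p}$, but $I_X\in\fN_{\xi,r}$ for all $1<r<p$. By Theorem \ref{known}(i), $I_X\in\fP_{\xi,p}$.

It remains to prove the optimality statements, now for any $\xi$. A witness $X$ satisfies $I_X\in\fD_{\xi+1}\setminus\fD_\xi$, so it is infinite dimensional. For some $\ee>0$, the weak$^*$-closed sets $s^\eta_\ee(B_{X^*})$, $\eta\leqslant\omega^\xi$, are strictly decreasing. The weak$^*$ topology on $B_{X^*}$ has a base of cardinality at most $\operatorname{dens}X$. Hence $|\xi|\leqslant|\omega^\xi|\leqslant\operatorname{dens}X$.

Finally, suppose that $I_X\in\fT_{\xi,\infty}\setminus\fD_\xi$. Take a weakly null collection in $B_X$ over $D_X$ with $\inf_t\|z^t\|>0$, and place it at every node of a $\xi$-tree. By Theorem \ref{known}(v), some branch $(z_i)$ is dominated by the $c_0$ basis. The series $\sum z_i$ is weakly unconditionally Cauchy and divergent, so $X$ contains $c_0$.
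\end{proof}

If an identity operator lies in the norm closure of an ideal, it lies in the ideal. Theorem \ref{main} therefore shows that the norm closures of these ideals are also distinct.

\section{Between $\fT_{\xi,p}$ and $\fA_{\xi,p}$}\label{between}

For $1\leqslant\alpha<\omega_1$, let $\fA^\alpha_{\xi,p}$ be the class of operators $A:X\to Y$ for which there is a constant $C$ with the following property. For every $\xi$-tree in $B_X$, it is inevitably true that $(Az_i)_{i\in F}$ is $C$-dominated by the $\ell_p$ basis whenever $F\in\cS_\alpha$ and $F\subset\{1,\ldots,n\}$. This class is closed under compositions with operators on either side. It is closed under sums because inevitable sets can be intersected. To compare it with $\fT_{\xi,p}$, we need two lemmas.

Call $H\subset B_X$ \emph{thick} if $\{t\in M:z^t\in H\}$ is cofinal for some weakly null collection in $B_X$ indexed by some $\Gamma_{\xi,1}.D$. In particular, $B_X$ is thick.

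\begin{lemma}\label{thick} Thickness can always be witnessed over $D_X$. If $\xi$ is countable, every thick set has a countable thick subset.
\end{lemma}

\begin{proof} Let $(x_t)_{t\in\Gamma_{\xi,n}.D}$ be weakly null and let $\mathcal E$ be a cofinal set of maximal nodes. We construct $\phi:\Gamma_{\xi,n}.D_X\to\Gamma_{\xi,n}.D$, preserving initial segments and ordinal coordinates, such that $(x_{\phi(t)})$ is weakly null and $\phi^{-1}(\mathcal E)$ is cofinal. Its range will be countable if $\xi$ is countable. Such a map preserves averages, so the case $n=1$ proves the lemma. We follow the recursion (a)--(c) of Section 2.

For $\Gamma_{0,1}$, the origin is in the weak closure of $\{x_t:t\in\mathcal E\}$. By Kaplansky's theorem on the countable tightness of the weak topology, it is in the weak closure of $\{x_t:t\in\mathcal E_0\}$ for some countable $\mathcal E_0\subset\mathcal E$. Send $(0,U)$ to some $t\in\mathcal E_0$ with $x_t\in U$.

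For a totally incomparable union, define $\phi$ on each piece by induction. Use the trace of $\mathcal E$ when that trace is cofinal, and the set of all maximal nodes otherwise.

For $\Gamma_{\xi,n+1}$, obtain a map $\phi_0$ on the first level from the set of maximal nodes above which $\mathcal E$ is cofinal. Above each maximal node $t'$ of the first level of $\Gamma_{\xi,n+1}.D$, obtain a map $\phi_{t'}$ as for the pieces of a union. Let $\phi$ extend $\phi_0$ by $\phi(t\smallfrown s)=\phi_0(t)\smallfrown\phi_{\phi_0(t)}(s)$. Each step preserves countability of the range when $\xi$ is countable.
\end{proof}

Let $\cB$ be a set of non-empty finite sequences in $B_X$. For an ordinal $\eta$, let $\cB_\eta$ consist of the members of $\cB$ and all finite, possibly empty, sequences $\sigma$ for which
\begin{equation}\label{rank}\Bigl\{z\in B_X:\sigma\smallfrown z\in\bigcup_{\eta'<\eta}\cB_{\eta'}\Bigr\}\end{equation}
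is thick. These sets increase and stabilize at a set $\cB_\infty$. Thus $\sigma\in\cB_\infty$ whenever $\{z:\sigma\smallfrown z\in\cB_\infty\}$ is thick. If $\xi$ is countable, Lemma \ref{thick} shows that $\cB_\infty=\bigcup_{\eta<\omega_1}\cB_\eta$. The next lemma is the usual argument for the determinacy of open games.

\begin{lemma}\label{game} The following are equivalent.
\begin{enumerate}[(i)]
\item $\varnothing\notin\cB_\infty$.
\item For every $\xi$-tree in $B_X$, inevitably $(z_1,\ldots,z_n)\notin\cB$.
\item For every $\xi$-tree in $B_X$ over $D_X$, inevitably $(z_1,\ldots,z_n)\notin\cB$.
\end{enumerate}
\end{lemma}

\begin{proof} Under $(i)$, the nodes at which no initial segment of $(z_1,\ldots,z_n)$ lies in $\cB_\infty$ form an inevitable set. This gives $(ii)$, which implies $(iii)$.

If $(i)$ fails, build a tree over $D_X$ as follows. At a node whose sequence of averages $\sigma$ lies in $\cB_\infty\setminus\cB$, take the least $\eta$ with $\sigma\in\cB_\eta$, and place there a collection witnessing that (\ref{rank}) is thick. Place zeros at all other nodes. Eventual sets meet cofinal sets. So inside any inevitable set we can move up from the root, lowering $\eta$ at each step, until we reach a member of $\cB$. Thus $(iii)$ fails.
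\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}] $(i)$ Lemma \ref{game} shows that Theorem \ref{known}(v) holds with trees over arbitrary directed sets. Hence $\fT_{\xi,p}\subset\fA^\alpha_{\xi,p}$, and $\fA^\alpha_{\xi,p}$ is an operator ideal. Since $\{n,\ldots,2n-1\}\in\cS_\alpha$ and $\|\cdot\|_{\xi,A}$ is $1$-spreading, $\fA^\alpha_{\xi,p}\subset\fA_{\xi,p}$. For $\alpha<\beta$, estimating the first $m(\alpha,\beta)$ averages by the triangle inequality gives $\fA^\beta_{\xi,p}\subset\fA^\alpha_{\xi,p}$.

Let $X=X_\xi(W_{\alpha,p})$, which is reflexive. Proposition \ref{upper} with $m_i=i$ and Lemma \ref{baernstein} give $I_X\in\fA^\alpha_{\xi,p}$. If $I_X\in\fA^{\alpha+1}_{\xi,p}$, an infinite branch of the tree in Proposition \ref{lower} would give a subsequence of the kind excluded by Lemma \ref{baernstein}. So all of the asserted inclusions are strict.

$(ii)$ Suppose that $A:X\to Y$ lies in every $\fA^\alpha_{\xi,p}$ but not in $\fT_{\xi,p}$. A single integer $C$ works for uncountably many $\alpha$. Let $\cB$ be the set of finite sequences $(z_i)$ in $B_X$ for which $(Az_i)$ is not $C$-dominated by the $\ell_p$ basis. By Lemma \ref{game} and the countability of $\xi$, $\varnothing\in\cB_{\eta_0}$ for some $\eta_0<\omega_1$. Choose $\alpha>\eta_0$ for which $C$ works. Let $\mathcal C$ be the set of sequences $\sigma$ whose subsequence $\sigma|_F$ lies in $\cB$ for some $F\in\cS_\alpha$. Lemma \ref{game} gives $\varnothing\notin\mathcal C_\infty$.

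Write $\cS_\alpha^\eta$ for the $\eta$th Cantor--Bendixson derivative of $\cS_\alpha$, which is hereditary. We prove the following by induction on $\eta$: if $\sigma$ has length $n$, $F\subset\{1,\ldots,n\}$, $F\in\cS_\alpha^{\eta+1}$, and $\sigma|_F\in\cB_\eta$, then $\sigma\in\mathcal C_\infty$.

This is clear if $\sigma|_F\in\cB$. Otherwise, let $H$ be the thick set (\ref{rank}) associated with $\sigma|_F$, and choose $m>n$ with $F\cup\{m\}\in\cS_\alpha^\eta$. Let $\sigma'$ be any extension of $\sigma$ of length $m-1$. The inductive hypothesis gives $\sigma'\smallfrown z\in\mathcal C_\infty$ for all $z\in H$, so $\sigma'\in\mathcal C_\infty$. Since $B_X$ is thick, downward induction on the length gives $\sigma\in\mathcal C_\infty$.

Now $\varnothing\in\cS_\alpha^{\eta_0+1}$, so taking $\sigma=F=\varnothing$ yields $\varnothing\in\mathcal C_\infty$, a contradiction.

$(iii)$ Fix an increasing, cofinal sequence $(\xi_\beta)_{\beta<\omega_1}$ in $\omega^\xi$. For $u\in\Delta$, let $h(u)$ be the least $\beta$ such that the first ordinal of $u$ is at most $\xi_\beta$. The function $h$ is constant on each chain $S$, and we denote its value by $h(S)$. Fix $1<r<p$, let $r'>q$ be its conjugate exponent, and let $X=X_\xi(\ell_r)$.

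Given an admissible family $(S_j)$, call a finite set $F$ of indices \emph{good} if
$$\{k(S_l):l\in F,\ l\geqslant j\}\in\cS_{h(S_j)}\quad\text{for every }j\in F.$$
Call a weighted family \emph{permitted} if $\sum_{j\in F}c_j^q\leqslant1$ for every good $F$. Let $\nu(x)\leqslant\|x\|$ be the supremum of $\sum_jc_j\|S_jx\|_1$ over all permitted families. We show that the operator $A$ associated with $\nu$ lies in $\bigcap_\alpha\fA^\alpha_{\xi,p}\setminus\fT_{\xi,p}$.

Take any infinite branch of the tree constructed for $I_X$ in Proposition \ref{lower}, with its averages $z_i$ and chains $S_i$. The good sets form a hereditary family containing the singletons. By compactness of the Schreier families, no infinite set has all of its finite subsets good. Pt\'ak's lemma \cite{P} therefore gives, for each $\ee>0$, finitely supported convex coefficients $(\pi_i)$ having mass at most $\ee$ on every good set. Given $b>0$, put $c_i=b\pi_i^{1/q}$. Then
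$$\sum_ic_i^{r'}\leqslant b^{r'}\ee^{r'/q-1},\qquad \sum_{i\in F}c_i^q\leqslant b^q\ee\quad(F\text{ good}).$$
For small $\ee$, these coefficients give a permitted family. Setting $a_i=\pi_i^{1/p}$ on the support of $\pi$ and $a_i=0$ elsewhere, we get $\|a\|_p=1$ and $\nu(\sum a_iz_i)\geqslant\sum c_ia_i=b$. Thus no infinite branch is dominated by the $\ell_p$ basis, and $A\notin\fT_{\xi,p}$.

Now fix $\alpha$, and put
$$\Delta_\alpha=\{u\in\Delta:h(u)>\alpha,\ d(u)\geqslant m(\alpha,h(u))\}.$$
Let $R$ be the restriction to $\Delta\setminus\Delta_\alpha$. We claim that $\theta_{\xi,1}(R)=0$. Let $K$ be the weak$^*$-compact set consisting of $0$ and all $f$ with $\|f\|_\infty\leqslant1$ supported on a chain in $\{h>\alpha\}\setminus\Delta_\alpha$. For $0\neq f\in K$, put
$$\ell(f)=m(\alpha,h(\supp f))-|\supp f|\geqslant0.$$
Every $g\in K$ sufficiently near $f$ has $\supp g\supset\supp f$, and so has either the same support or a smaller value of $\ell$. By induction, $s_\ee^j(K)\subset\{0\}\cup\{f:\ell(f)\geqslant j\}$ for finite $j$. Hence $Sz(K)\leqslant\omega+1\leqslant\omega^\xi$. By (\ref{split}),
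$$\|Rx\|\leqslant\|x\|_2+\nu_\gamma(x)+n(\gamma)\Bigl(\rho_{\xi_\alpha}(x)+\sup_{f\in K}|f(x)|\Bigr).$$
Lemma \ref{small} and Theorem \ref{known}(iii) now give $\theta_{\xi,1}(R)\leqslant\gamma$ for all $\gamma>0$, which proves the claim.

Given a $\xi$-tree in $B_X$, carry out the proof of Proposition \ref{upper} with $m_i=i$, adding the eventual condition $\|Rz_i\|\leqslant\ee_i$ to (\ref{conditions}). We may then choose $y_i$ supported in $\Delta_\alpha\cap\{d>N_i\}$ with $\|z_i-y_i\|\leqslant3\ee_i$. Fix a node of length $n$ in the resulting inevitable set, a set $F\in\cS_\alpha$ contained in $\{1,\ldots,n\}$, and a permitted family. Define $L$, $j_i$, $k_i$, and $\gamma_i$ as in that proof.

For $i\in F\cap L$, the chain $S_{j_i}$ meets $\Delta_\alpha$. So $h(S_{j_i})>\alpha$ and $k_i\geqslant m(\alpha,h(S_{j_i}))$. The set $\{k_l:l\in F\cap L,\ l\geqslant i\}$ is a spread of a subset of $F$. It therefore lies in $\cS_\alpha$, and hence in $\cS_{h(S_{j_i})}$. This shows that $\{j_i:i\in F\cap L\}$ is good, so $\sum_{i\in F}\gamma_i^q\leqslant1$. By (\ref{key}) and H\"older's inequality,
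$$\nu\Bigl(\sum_{i\in F}a_iz_i\Bigr)\leqslant\Bigl(1+5\sum_i\ee_i\Bigr)\|a\|_p.$$
Thus $A\in\fA^\alpha_{\xi,p}$.
\end{proof}

Theorem \ref{chain} does not determine the intersection for the remaining uncountable ordinals.

\begin{question} For which uncountable $\xi$, if any, is $\fT_{\xi,p}=\bigcap_{\alpha<\omega_1}\fA^\alpha_{\xi,p}$?
\end{question}

\end{document}
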